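\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[A short proof of the dimension bound for Griffith almost-minimizers]
{A short proof of the dimension bound for the singular set\\ of Griffith almost-minimizers in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

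\begin{abstract}
Friedrich, Labourie, and Stinson proved that the crack of a planar Griffith almost-minimizer is regular outside a set of dimension less than $1$, and that the strain of a local minimizer is locally $p$-integrable for some $p>2$. We give a short proof of both statements from the same two starting points, Ahlfors regularity and epsilon-regularity. One compactness argument produces the balls in which epsilon-regularity applies, without uniform rectifiability, piecewise Korn inequalities, or projection estimates. Higher integrability then follows from Gehring's lemma, without Schauder theory.
\end{abstract}

\maketitle

\section{Introduction}

According to {\sc Griffith} \cite{Griffith}, a brittle body breaks when the elastic energy it can release pays for the new crack. In the variational formulation of {\sc Francfort and Marigo} \cite{FM}, a planar body $\Omega\subset\R^2$ with crack $K$ and displacement $u\colon\Omega\sm K\to\R^2$ is assigned the \emph{Griffith energy}
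\begin{equation}\label{eq:energy}
\int_{\Omega\sm K}\CC e(u):e(u)\dd x+\HH^1(K),
\end{equation}
where $e(u)=(\nabla u+\nabla u^T)/2$ is the strain and $\CC$ is the elasticity tensor. This paper concerns the size of the set of points near which the crack of a minimizer is not a $C^1$ arc.

For the scalar counterpart of \eqref{eq:energy}, the Mumford--Shah functional, {\sc David} \cite{DavidC1}, {\sc Rigot} \cite{Rigot}, and {\sc Maddalena and Solimini} \cite{MS} showed that this set is \emph{porous}: each ball centered on $K$ contains a ball of comparable radius, centered on $K$, in which $K$ is regular. Porosity bounds the dimension of the singular set. {\sc De Philippis and Figalli} \cite{DPF} also derived from it the higher integrability of the gradient, first proved in the plane by {\sc De Lellis and Focardi} \cite{DLF}.

For the Griffith energy, the crack is Ahlfors-regular by the work of {\sc Conti et al.}\ \cite{CFI}, {\sc Chambolle et al.}\ \cite{CCI}, and {\sc Friedrich et al.}\ \cite{FLS2}. Under a connectedness assumption, {\sc Babadjian et al.}\ \cite{BIL} proved epsilon-regularity, and {\sc Labourie and Lemenant} \cite{LL} estimated the singular set and the integrability of the strain. {\sc Friedrich, Labourie, and Stinson} removed the topological assumption, first from epsilon-regularity \cite{FLSeps} and then from its consequences \cite{FLS}. We reprove the main result of \cite{FLS}, stated informally here and precisely in Theorem~\ref{th:main}.

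\begin{theorem*}
The crack of an almost-minimizer of \eqref{eq:energy} with a power gauge is a H\"older differentiable curve outside a closed set of dimension less than $1$. The strain of a local minimizer belongs to $L^p_{\rm loc}$ for some $p>2$.
\end{theorem*}

\noindent\textbf{Earlier proofs.}
Epsilon-regularity applies in balls where the crack is flat and the jump of $u$ is large, and the task is to find many such balls. In \cite{FLS}, a Carleson estimate and the piecewise Korn inequality \cite{Friedrich} are used to show that $K$ is uniformly rectifiable. Flat balls then come from the square function estimate for uniformly rectifiable sets, and a separate argument provides the jump. {\sc Labourie} \cite{Labourie} later obtained flat balls, in any dimension, without the theory of uniform rectifiability. He proves a lower bound for the projections of $K$ by a Federer--Fleming type argument. This bound survives Hausdorff limits and yields rectifiability through the Besicovitch--Federer theorem. His work is the closest to ours, and we share with it the idea of finding flatness at a tangent point of a limit of cracks.

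\smallskip
\noindent\textbf{Porosity by compactness.}
Our observation is that no quantitative geometric property of $K$, beyond Ahlfors regularity, has to be proved before passing to the limit. By the pigeonhole principle, we may zoom in on balls in which the strain tends to zero away from the limit crack $F$. The displacements are then asymptotically rigid on each component of the complement of $F$. A single rigid motion cannot describe them on most of a circle centered on $F$, since otherwise one could erase the crack inside that circle.

We use this fact twice. First, it shows that $F$ disconnects the ball, so that $F$ has tangent points by De Giorgi's structure theorem. Second, at a tangent point it shows that the rigid motions on the two sides stay apart. This gives flatness and a large jump in the same ball. We never need the limit to be a minimizer, so the uniform concentration property \cite{LLconc} is not used either.

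The erasing competitor, and the principle that a crack with little elastic energy must separate, go back to {\sc David and Semmes} \cite{DS}, see also \cite{David}. The need to keep away from the zero of a rigid motion appears in \cite[Section~5.2]{FLS}. For a related use of a reduced boundary point see \cite[Section~3.1]{LLL}, and for porosity by compactness in another problem see \cite{DPF2}.

\smallskip
\noindent\textbf{Size of the singular set and higher integrability.}
We deduce both parts of the theorem from one area estimate for the set where the regularity radius is small. This is a hole-filling version of the counting arguments in \cite[Section~51]{David} and \cite{DPF}. In the regular balls, \cite{FLS} uses boundary Schauder estimates, together with a uniform $C^{1,\alpha}$ bound taken from the proof of epsilon-regularity. We only use that the crack is a graph there. Indeed, the Airy function (employed for Griffith minimizers in \cite{BIL}) turns the traction-free condition into a Dirichlet condition, for which Gehring's lemma requires no smoothness of the boundary, in the spirit of \cite{KK}.

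Apart from textbook facts, the proof thus relies only on the statements of Ahlfors regularity \cite{FLS2} and epsilon-regularity \cite{FLSeps}, which are also the starting points of \cite{FLS}. The uniform rectifiability theorem of \cite{FLS}, a separate result valid for arbitrary gauges, is neither used nor reproved.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notions} contains the definitions and the main statements, and Section~\ref{sec:prelim} collects the tools. Porosity is proved in Section~\ref{sec:por}, and the main theorem in Section~\ref{sec:main}.

\section{Basic notions and main results}\label{sec:notions}

\subsection{Basic notions}

We work in an open set $\Omega\subset\R^2$, and $B(x,r)$ denotes an open ball. A \emph{rigid motion} is a map $x\mapsto Ax+b$ with $A\in\R^{2\times2}_{\rm skew}$ and $b\in\R^2$. A set is \emph{$t$-separated} if its points are at mutual distance at least $t$. The linear map $\CC\colon\R^{2\times2}\to\R^{2\times2}_{\rm sym}$ is fixed and satisfies, for some $c_0>0$,
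\[
\CC(\xi-\xi^T)=0\quad\text{and}\quad\CC\xi:\xi\ge c_0|\xi+\xi^T|^2\qquad\text{for all }\xi\in\R^{2\times2}.
\]
Unless stated otherwise, $C$ denotes a constant depending only on $\CC$, which may change from line to line.

\smallskip
\noindent\textbf{Admissible pairs and competitors.}
A pair $(u,K)$ is \emph{admissible} if $K$ is relatively closed in $\Omega$ and $u\in W^{1,2}_{\rm loc}(\Omega\sm K;\R^2)$. Its energy in a Borel set $E\subset\Omega$ is
\[
\GG(u,K;E):=\int_{E\sm K}\CC e(u):e(u)\dd x+\HH^1(K\cap E).
\]
Our cracks are Lebesgue negligible, and we omit them from domains of integration. A \emph{competitor} in a ball $B\subset\subset\Omega$ is an admissible pair $(v,L)$ with $L\sm B=K\sm B$ and $v=u$ a.e.\ in $\Omega\sm(K\cup B)$.

\smallskip
\noindent\textbf{Almost-minimizers.}
A \emph{gauge} is a nondecreasing function $h\colon(0,\infty)\to[0,\infty]$ with $h(0^+)=0$. An admissible pair of locally finite energy is an \emph{almost-minimizer with gauge $h$} if $\HH^1(K\cap B(x,r))>0$ for all $x\in K$ and $r>0$, and
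\begin{equation}\label{eq:amin}
\GG(u,K;B(x,r))\le\GG(v,L;B(x,r))+h(r)r
\end{equation}
for all balls $B(x,r)\subset\subset\Omega$ and all competitors $(v,L)$ in $B(x,r)$. If $h\equiv0$, it is a \emph{local minimizer}. The \emph{rescaled} pair
\begin{equation}\label{eq:scale}
\tilde u(z)=r^{-1/2}u(x+rz),\qquad\tilde K=r^{-1}(K-x)
\end{equation}
is an almost-minimizer in $r^{-1}(\Omega-x)$ with gauge $h(r\,\cdot)$.

\smallskip
\noindent\textbf{Ahlfors regularity.}
There are $C_A\ge1$ and $\eps_A\in(0,1)$, depending only on $\CC$, such that for every almost-minimizer and every ball $B(x,r)\subset\Omega$ with $h(r)\le\eps_A$,
\begin{gather}
\HH^1(K\cap B(x,r))\ge r/C_A\qquad\text{if }x\in K,\label{eq:lower}\\
\int_{B(x,r)}|e(u)|^2\dd z+\HH^1(K\cap B(x,r))\le C_Ar.\label{eq:upper}
\end{gather}
The lower bound is proved in \cite[Theorem~2.3]{FLS2}. The upper bound is elementary, see after Lemma~\ref{lem:erase}.

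\smallskip
\noindent\textbf{Graphs.}
For a ball $B\subset\Omega$, saying that $K\cap B$ is a \emph{$C^{1,\theta}$-graph} means that, in suitable orthonormal coordinates, $K\cap B=\{(s,f(s))\colon s\in I\}$ with $I$ an open interval and $f\in C^{1,\theta}(\overline I)$. As $K$ is relatively closed, both ends of this arc lie on $\partial B$. Extending $f$ to $\R$ along its tangent lines adds no point of $B$ to the graph, and $B\sm K$ has exactly two components,
\begin{equation}\label{eq:sides}
B^\pm=\{x\in B\colon\pm(x_2-f(x_1))>0\}.
\end{equation}

\subsection{Main results}

The following is \cite[Theorem~2.1]{FLS}.

\begin{theorem}[Regularity of almost-minimizers]\label{th:main}
{\rm(i)} For every $\alpha\in(0,1)$ there is $\delta>0$, depending only on $\CC$ and $\alpha$, with the following property. If $(u,K)$ is an almost-minimizer with gauge $h(t)=h(1)t^\alpha$, there is a relatively closed set $K^*\subset K$ of Hausdorff dimension at most $1-\delta$ such that $K$ is a $C^{1,\alpha/2}$-graph in a neighborhood of every point of $K\sm K^*$.

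{\rm(ii)} There are $p>2$ and $C\ge1$, depending only on $\CC$, such that every local minimizer satisfies
\[
\int_{B(x,r)}|e(u)|^p\dd z\le Cr^{2-p/2}\qquad\text{whenever }B(x,2r)\subset\Omega.
\]
In particular, $e(u)\in L^p_{\rm loc}(\Omega;\R^{2\times2})$.
\end{theorem}

As in \cite{FLS}, it is derived from a porosity statement.

\begin{theorem}[Porosity]\label{th:por}
For every $\alpha\in(0,1)$ there is $c_{\rm por}\in(0,\eps_A]$, depending only on $\CC$ and $\alpha$, with the following property. Let $(u,K)$ be an almost-minimizer with gauge $h(t)=h(1)t^\alpha$, and let $x\in K$, $B(x,r)\subset\Omega$, and $h(r)\le c_{\rm por}$. Then there is a ball $B(y,t)\subset B(x,r)$ with $y\in K$ and $t\ge c_{\rm por}r$ such that $K\cap B(y,t)$ is a $C^{1,\alpha/2}$-graph.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Epsilon-regularity theorem}

Given a bounded open set $D$ and $u\in W^{1,2}(D;\R^2)$, we write $a_D(u)$ for the rigid motion $x\mapsto Ax+b$ with
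\[
A=\fint_D\tfrac12(\nabla u-\nabla u^T)\dd x,\qquad b=\fint_D(u(x)-Ax)\dd x.
\]
For $y\in K$ and $B(y,t)\subset\Omega$, the \emph{flatness} is
\[
\beta_K(y,t):=\frac1t\min_{|\nu|=1}\ \sup_{z\in K\cap B(y,t)}|(z-y)\cdot\nu|.
\]
If $\beta_K(y,t)\le1/2$, we fix any optimal $\nu$. The sets
\begin{equation}\label{eq:D}
D^\pm:=\{z\in B(y,t)\colon\pm(z-y)\cdot\nu>\beta_K(y,t)\,t\}
\end{equation}
do not meet $K$, and the \emph{normalized jump} is
\[
J_u(y,t):=\frac1{\sqrt t}\inf_{K\cap B(y,t)}|a_{D^+}(u)-a_{D^-}(u)|.
\]
Both quantities are invariant under \eqref{eq:scale}.

\begin{theorem}[Epsilon-regularity, {\cite[Theorem~2.4]{FLSeps}}]\label{th:eps}
For every $\alpha\in(0,1)$ there are $\eps_0>0$ and $\gamma\in(0,1)$, depending only on $\CC$ and $\alpha$, with the following property. If $(u,K)$ is an almost-minimizer with gauge $h(t)=h(1)t^\alpha$, and if $y\in K$ and $B(y,t)\subset\Omega$ satisfy
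\[
\beta_K(y,t)+J_u(y,t)^{-1}+h(t)\le\eps_0,
\]
then $K\cap B(y,\gamma t)$ is a $C^{1,\alpha/2}$-graph.
\end{theorem}

\subsection{Korn's inequality and Gehring's lemma}

Let $D$ be a convex open set that lies in a ball of radius $t$ and contains a ball of radius $t/4$. If $u\in W^{1,2}_{\rm loc}(D;\R^2)$ and $e(u)\in L^2(D)$, the Korn and Poincar\'e inequalities (see \cite[Chapter~I, \S2]{OSY}) give $u\in W^{1,2}(D;\R^2)$ and, with a universal constant,
\begin{equation}\label{eq:korn}
\|u-a_D(u)\|_{L^2(D)}\le Ct\,\|e(u)\|_{L^2(D)}.
\end{equation}
Consequently, if $P$ is open and connected and $e(u_n)\to0$ in $L^2_{\rm loc}(P)$, there are rigid motions $b_n$ with
\begin{equation}\label{eq:chain}
u_n-b_n\to0\quad\text{in }L^2_{\rm loc}(P).
\end{equation}
Indeed, \eqref{eq:korn} shows that $a_D(u_n)-a_{D'}(u_n)\to0$ for overlapping balls $D,D'\subset\subset P$. By connectedness the same holds for any two such balls, so we may take $b_n=a_D(u_n)$ for a fixed $D$.

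We use Gehring's lemma in its local form \cite[Chapter~V, Proposition~1.1]{Giaquinta}. The dilation factor $6$ below is reduced to the usual factor $2$ by a covering.

\begin{lemma}[Gehring]\label{lem:gehring}
Let $B\subset\R^2$ be a ball and let $0\le g\in L^2(B)$ satisfy $(\fint_{B(x,r)}g^2)^{1/2}\le\Lambda\fint_{B(x,6r)}g$ whenever $B(x,6r)\subset B$. Then there are $q>2$ and $C$, depending only on $\Lambda$, such that $(\fint_{B(x,r)}g^q)^{1/q}\le C(\fint_{B(x,2r)}g^2)^{1/2}$ whenever $B(x,2r)\subset B$.
\end{lemma}

\subsection{Erasing the crack}

The following is the only comparison in this paper that modifies the crack.

\begin{lemma}\label{lem:erase}
Let $(u,K)$ be an almost-minimizer, $B(y,r)\subset\subset\Omega$, and $0<s<r$. Let $b$ be a rigid motion, $\varphi\in C_c^\infty(\Omega\sm K)$, and $W:=\partial B(y,s)\cap\spt(1-\varphi)$. Then
\[
\GG(u,K;B(y,s))\le C\int_{B(y,s)}\big|e\big(\varphi(u-b)\big)\big|^2\dd x+\HH^1(W)+h(r)r.
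\]
\end{lemma}

\begin{proof}
Set $v=b+\varphi(u-b)$ in $B(y,s)$, $v=u$ elsewhere, and $L=(K\sm B(y,s))\cup W$. The set $L$ is relatively closed. The function $v$ is Sobolev in $B(y,s)$ because $\varphi$ vanishes near $K$. Every point of $\partial B(y,s)\sm W$ has a neighborhood in which $\varphi=1$, so this neighborhood misses $K$ and $v=u$ there. Hence $(v,L)$ is a competitor in $B(y,r)$. We apply \eqref{eq:amin} and cancel $\GG(u,K;B(y,r)\sm B(y,s))$.
\end{proof}

Taking $\varphi=0$ and exhausting a ball from inside, we obtain \eqref{eq:upper}.

\subsection{Tangent points of separating sets}

We call $y\in F$ a \emph{tangent point} of $F$, with unit normal $\nu$, if $(z-y)\cdot\nu=o(|z-y|)$ as $z\to y$ in $F$.

\begin{lemma}\label{lem:tangent}
Let $\mu$ be a finite Radon measure on a ball $B$ and let $F\subset B$ be its support. Assume that
\begin{equation}\label{eq:mu}
r/C_A\le\mu(B(y,r))\le C_Ar\qquad\text{for all }y\in F,\ B(y,r)\subset B.
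\end{equation}
Then $\HH^1(F)<\infty$. If $B\sm F$ is disconnected, $F$ has uncountably many tangent points.
\end{lemma}

\begin{proof}
By the density theorem \cite[Theorem~2.56]{AFP}, $\mu$ is comparable to the restriction of $\HH^1$ to $F$. Thus $\HH^1(F)<\infty$, and $\HH^1(F\cap B(y,r))\ge cr$ for the balls in \eqref{eq:mu} and some $c>0$.

Assume that $B\sm F$ is disconnected and let $P$ be one of its components. Since $\partial P\subset F\cup\partial B$ has finite length, $P$ has finite perimeter \cite[Proposition~3.62]{AFP}. Let $R\subset F$ be the part of its reduced boundary in $B$. Both $P$ and $B\sm P$ contain a ball, so the perimeter of $P$ in $B$ is positive. By De Giorgi's theorem \cite[Theorem~3.59]{AFP}, $\HH^1(R)>0$, and $R$ has an approximate tangent line $\nu^\perp$ at each $y\in R$. Moreover, $\HH^1((F\sm R)\cap B(y,r))=o(r)$ for $\HH^1$-a.e.\ $y\in R$, again by the density theorem. At such a point, for every $\eta\in(0,1)$,
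\begin{equation}\label{eq:approx}
\HH^1\big(\{z\in F\cap B(y,2r)\colon|(z-y)\cdot\nu|>\eta r\}\big)=o(r)\qquad\text{as }r\to0.
\end{equation}
If $z\in F$ satisfies $|(z-y)\cdot\nu|\ge2\eta r$ with $r=|z-y|$ small, the set in \eqref{eq:approx} contains $F\cap B(z,\eta r)$, whose measure is at least $c\eta r$. This is impossible for $z$ close to $y$, so $y$ is a tangent point.
\end{proof}

\section{Porosity: Proof of Theorem \ref{th:por}}\label{sec:por}

Given $\eps\in(0,1/8]$, we call a ball $B(y,t)\subset\Omega$ \emph{$\eps$-good} if $y\in K$ and $\beta_K(y,t)+J_u(y,t)^{-1}\le\eps$. The core of the paper is the following statement.

\begin{proposition}\label{prop:good}
For every $\eps\in(0,1/8]$ there is $c>0$, depending only on $\eps$ and $\CC$, with the following property. If $(u,K)$ is an almost-minimizer with any gauge $h$, and if $x\in K$, $B(x,r)\subset\Omega$, and $h(r)\le c$, then $B(x,r)$ contains an $\eps$-good ball of radius at least $cr$.
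\end{proposition}

Theorem~\ref{th:por} follows at once: take $\eps=\min\{\eps_0/2,1/8\}$ and $c_{\rm por}=\min\{\gamma c,\eps_0/2,\eps_A\}$, and apply Theorem~\ref{th:eps} in the good ball. To prove the proposition, we first find balls with little strain away from the crack.

\begin{lemma}\label{lem:select}
For every $\eta\in(0,1/4]$ there is $\kappa\in(0,1)$, depending only on $\eta$ and $\CC$, with the following property. If $(u,K)$ is an almost-minimizer, $x\in K$, $B(x,r)\subset\Omega$, and $h(r)\le\eps_A$, there is a ball $B(y,t)\subset B(x,r)$ with $y\in K$, $t\ge\kappa r$, and
\[
\int_{B(y,t)\cap\{\dist(\cdot,K)>\eta t\}}|e(u)|^2\dd z\le\eta t.
\]
\end{lemma}

\begin{proof}
We rescale to $r=1$ and let $N$ be an integer to be chosen. The layers
\[
S_k=\{z\in B(x,1)\colon\eta^{k+1}<\dist(z,K)\le\eta^k\},\qquad k=1,\dots,N,
\]
are disjoint, so by \eqref{eq:upper} one of them satisfies $\int_{S_k}|e(u)|^2\le C_A/N$. Put $t=\eta^k$ and let $\{y_1,\dots,y_M\}$ be a maximal $2t$-separated subset of $K\cap B(x,1/2)$. The balls $B(y_i,2t)\subset B(x,1)$ cover $K\cap B(x,1/2)$, so \eqref{eq:lower} and \eqref{eq:upper} give $M\ge1/(4C_A^2t)$. The balls $B(y_i,t)$ are disjoint, hence for some $i$
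\[
\int_{B(y_i,t)\cap S_k}|e(u)|^2\dd z\le\frac{C_A}{NM}\le\frac{4C_A^3}{N}\,t.
\]
As $B(y_i,t)\cap\{\dist(\cdot,K)>\eta t\}\subset S_k$, it suffices to fix $N\ge4C_A^3/\eta$ and $\kappa=\eta^N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Suppose that the statement fails for some $\eps$. For $n\ge4$, let $\kappa_n$ be the constant of Lemma~\ref{lem:select} for $\eta=1/n$, and take a counterexample for $c=\min\{\kappa_n/n,\eps_A\}$. We apply the lemma and rescale the resulting ball to $B:=B(0,1)$. This gives almost-minimizers $(u_n,K_n)$ in open sets containing $B$, with $0\in K_n$ and $h_n(1)\le\min\{1/n,\eps_A\}$, such that
\begin{gather}
\int_{B\cap\{\dist(\cdot,K_n)>1/n\}}|e(u_n)|^2\dd z\le\frac1n,\label{eq:small}\\
\text{$B$ contains no $\eps$-good ball of $(u_n,K_n)$ of radius at least $1/n$.}\label{eq:nogood}
\end{gather}
We pass to subsequences without relabeling.

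\smallskip
\emph{Step 1: The limit crack.}
By \eqref{eq:upper}, we may assume that the restrictions $\mu_n$ of $\HH^1$ to $K_n\cap B$ converge weakly$^*$ in $B$ to a finite measure $\mu$. Let $F\subset B$ be its support. If $z\in B$ is a cluster point of a sequence $z_n\in K_n$, then \eqref{eq:lower} passes to the limit and gives $\mu(B(z,r))\ge r/C_A$ for $B(z,r)\subset B$. Conversely, $\liminf_n\mu_n(B(y,r))\ge\mu(B(y,r))>0$ for $y\in F$ and small $r$. Therefore:
\begin{itemize}
\item[(a)] every cluster point in $B$ of a sequence $z_n\in K_n$ belongs to $F$, and every $y\in F$ is the limit of a sequence $y_n\in K_n$;
\item[(b)] $0\in F$, and $\mu$ satisfies \eqref{eq:mu}, the upper bound coming from \eqref{eq:upper}.
\end{itemize}
By (a), the distance from $K_n$ to a compact subset of $B\sm F$ is bounded below for large $n$. Hence $e(u_n)\to0$ in $L^2_{\rm loc}(B\sm F)$ by \eqref{eq:small}. By \eqref{eq:chain}, for each component $P$ of $B\sm F$ there are rigid motions $b_n^P$ with
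\begin{equation}\label{eq:rigid}
u_n-b_n^P\to0\quad\text{in }L^2_{\rm loc}(P).
\end{equation}

\smallskip
\emph{Step 2: One rigid motion cannot account for most of a circle.}
Let $U\subset B\sm F$ be open, and suppose that $u_n-b_n\to0$ in $L^2_{\rm loc}(U)$ along a subsequence, for some rigid motions $b_n$. We claim that
\begin{equation}\label{eq:key}
\HH^1(\partial B(y,s)\sm U)\ge s/C_A\qquad\text{for all }y\in F,\ B(y,s)\subset\subset B.
\end{equation}
Take a compact set $S\subset\partial B(y,s)\cap U$ and $\varphi\in C_c^\infty(U)$ equal to $1$ near $S$. For large $n$ the support of $\varphi$ misses $K_n$, and
\[
\big|e\big(\varphi(u_n-b_n)\big)\big|\le|\varphi|\,|e(u_n)|+|\nabla\varphi|\,|u_n-b_n|\to0\quad\text{in }L^2(B)
\]
along the subsequence. Since $h_n(1)\to0$, Lemma~\ref{lem:erase} yields
\[
s/C_A\le\mu(B(y,s))\le\liminf_n\mu_n(B(y,s))\le\HH^1(\partial B(y,s)\sm S).
\]
Letting $S$ exhaust $\partial B(y,s)\cap U$ proves \eqref{eq:key}.

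\smallskip
\emph{Step 3: Tangent points and their two sides.}
By Lemma~\ref{lem:tangent}, $\HH^1(F)<\infty$, so $\HH^1(F\cap\partial B(0,s))=0$ for some $s\in(0,1)$. If $B\sm F$ were connected, \eqref{eq:rigid} would allow us to take $U=B\sm F$ in Step~2, contradicting \eqref{eq:key}. Thus $B\sm F$ is disconnected, and $F$ has uncountably many tangent points by Lemma~\ref{lem:tangent}.

Let $y$ be one of them, with normal $\nu$. Then
\[
\tau(s):=\frac1s\sup\big\{|(z-y)\cdot\nu|\colon z\in F,\ |z-y|\le s\big\}\to0\qquad\text{as }s\to0.
\]
For $t_0$ small, the sectors
\[
V^\pm:=\{z\in B(y,t_0)\colon\pm(z-y)\cdot\nu>|z-y|/8\}
\]
lie in $B\sm F$, and hence in components $P^\pm$ of $B\sm F$. For small $s$, the two arcs $\{z\in\partial B(y,s)\colon\pm(z-y)\cdot\nu>\tau(s)s\}$ miss $F$ and meet $V^\pm$, so they lie in $P^\pm$. It follows that
\[
\HH^1\big(\partial B(y,s)\sm(P^+\cup P^-)\big)\le2\pi\tau(s)s=o(s).
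\]
So \eqref{eq:key} fails for $U=P^+\cup P^-$. Writing $b_n^\pm:=b_n^{P^\pm}$, we conclude that
\begin{equation}\label{eq:apart}
\text{no subsequence of the rigid motions }j_n:=b_n^+-b_n^-\text{ tends to }0,
\end{equation}
because along such a subsequence we would have $u_n-b_n^+\to0$ in $L^2_{\rm loc}(U)$.

\smallskip
\emph{Step 4: Choice of the center.}
There are only countably many pairs of components, so two distinct tangent points $y',y''$ have the same pair $(P^+,P^-)$, and hence the same sequence $j_n$. A planar rigid motion $j$ satisfies
\[
|j(z)-j(z')|=\frac{|j(y')-j(y'')|}{|y'-y''|}\,|z-z'|\qquad\text{for all }z,z'\in\R^2.
\]
In particular, $\|j\|:=\max\{|j(y')|,|j(y'')|\}$ is a norm on the rigid motions. By \eqref{eq:apart} there is $\lambda>0$ with $\|j_n\|\ge2\lambda$ for large $n$. Along a subsequence, the maximum defining $\|j_n\|$ is attained at the same point $y\in\{y',y''\}$. Since $j_n$ has Lipschitz constant at most $2\|j_n\|/|y'-y''|$, we obtain
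\begin{equation}\label{eq:jlower}
|j_n|\ge\|j_n\|/2\ge\lambda\qquad\text{on }B(y,|y'-y''|/4).
\end{equation}
From now on, $\nu$, $\tau$, $t_0$, and $V^\pm$ refer to this point $y$.

\smallskip
\emph{Step 5: Conclusion.}
Choose $y_n\in K_n$ with $y_n\to y$. Let $t<\min\{t_0,|y'-y''|/8\}$ be so small that $B(y,2t)\subset B$ and $\tau(t)<\eps/2$. By (a),
\begin{equation}\label{eq:flat}
\limsup_n\beta_{K_n}(y_n,t)\le\tau(t)<\eps/2.
\end{equation}
Let $\nu_n$ and $D_n^\pm$ be the normal and the sets in \eqref{eq:D} for $K_n$ and $B(y_n,t)$, and put $a_n^\pm:=a_{D_n^\pm}(u_n)$. Replacing $\nu_n$ by $-\nu_n$ does not change the jump, so we may assume that $\nu_n\cdot\nu\ge0$. The unit vector $\xi_n$ in the direction of $\nu+\nu_n$ then satisfies $\xi_n\cdot\nu=\xi_n\cdot\nu_n\ge1/\sqrt2$. Consequently, on the balls
\[
G_n^\pm:=B\big(y\pm\tfrac t2\xi_n,\tfrac t8\big)
\]
both $\pm(z-y)\cdot\nu$ and $\pm(z-y)\cdot\nu_n$ exceed $t/5$. For large $n$ we therefore have $G_n^\pm\subset D_n^\pm$. Moreover, $G_n^\pm$ lies in the fixed compact set
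\[
Q^\pm:=\{z\colon|z-y|\le t,\ \pm(z-y)\cdot\nu\ge t/5\}\subset V^\pm\subset P^\pm.
\]
By \eqref{eq:korn}, \eqref{eq:upper}, and \eqref{eq:rigid},
\[
\|a_n^\pm-b_n^\pm\|_{L^2(G_n^\pm)}\le\|u_n-a_n^\pm\|_{L^2(D_n^\pm)}+\|u_n-b_n^\pm\|_{L^2(Q^\pm)}\le Ct^{3/2}+o(1)
\]
as $n\to\infty$ with $t$ fixed. The maps $a_n^\pm-b_n^\pm$ are affine, so $|a_n^\pm-b_n^\pm|\le C\sqrt t+o(1)$ uniformly on $B(y,2t)$. Together with \eqref{eq:jlower}, this gives
\[
\liminf_nJ_{u_n}(y_n,t)\ge\frac\lambda{\sqrt t}-C.
\]
Neither $\lambda$ nor $C$ depends on $t$, so we can fix $t$ such that the right-hand side exceeds $2/\eps$. In view of \eqref{eq:flat}, the ball $B(y_n,t)\subset B$ is then $\eps$-good for all large $n$. This contradicts \eqref{eq:nogood}.
\end{proof}

\section{Dimension of the singular set: Proof of Theorem \ref{th:main}}\label{sec:main}

In Subsection~\ref{sec:radius} we turn porosity into an area estimate and deduce the theorem. Part (ii) also needs an estimate inside the regular balls, whose proof is given in Subsection~\ref{sec:airy}.

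\subsection{The regularity radius and proof of the statement}\label{sec:radius}

Let $(u,K)$ be an almost-minimizer with gauge $h(t)=h(1)t^\alpha$. In this subsection constants may also depend on $\alpha$. Assume that
\begin{equation}\label{eq:normal}
B(0,2)\subset\Omega\qquad\text{and}\qquad h(2)\le c_{\rm por}.
\end{equation}
We call a ball $B\subset B(0,2)$ \emph{regular} if $K\cap B$ is empty or is a $C^{1,\alpha/2}$-graph. The \emph{regularity radius}
\[
\rho(x):=\sup\big(\{0\}\cup\{s-|x-y|\colon B(y,s)\text{ is regular}\}\big)
\]
is a $1$-Lipschitz function with values in $[0,2]$. If $0<t<\rho(x)$, then $B(x,t)$ lies in a regular ball.

\begin{proposition}\label{prop:area}
There are $\delta\in(0,1)$ and $C\ge1$, depending only on $\CC$ and $\alpha$, such that \eqref{eq:normal} implies
\begin{equation}\label{eq:area}
\LL^2\big(\{x\in B(0,5/4)\colon\rho(x)<t\}\big)\le Ct^{1+\delta}\qquad\text{for all }t>0.
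\end{equation}
\end{proposition}

\begin{proof}
To localize, we use the $1$-Lipschitz function $g(x):=\max\{\rho(x),|x|-5/4\}$. Set
\[
K_t:=\{x\in K\colon g(x)<t\},\qquad m(t):=\HH^1(K_t),\qquad c:=c_{\rm por}/2.
\]
The function $m$ is nondecreasing, and $m(1/2)\le2C_A$ by \eqref{eq:upper}. For $t\le1/4$, let $\{x_1,\dots,x_N\}$ be a maximal $2t$-separated subset of $K_t$. The balls $B(x_i,2t)\subset B(0,2)$ cover $K_t$, so
\begin{equation}\label{eq:count1}
m(ct)\le m(t)\le2C_ANt.
\end{equation}
By Theorem~\ref{th:por}, each of the disjoint balls $B(x_i,t)$ contains a regular ball of radius at least $2ct$, centered at some $y_i\in K$. On $B(y_i,ct)$ we have $ct\le g<2t$. Hence, by \eqref{eq:lower},
\begin{equation}\label{eq:count2}
cNt/C_A\le m(2t)-m(ct).
\end{equation}
Combining \eqref{eq:count1} and \eqref{eq:count2}, we get $m(ct)\le\Lambda(m(2t)-m(ct))$ with $\Lambda=2C_A^2/c$, that is,
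\[
m(ct)\le\frac\Lambda{1+\Lambda}\,m(2t)\qquad\text{for all }t\le1/4.
\]
Choose $\delta\in(0,1)$ with $(c/2)^\delta\ge\Lambda/(1+\Lambda)$. Iteration gives $m(t)\le Ct^\delta$ for $t\le1/2$, and then $N\le Ct^{\delta-1}$ by \eqref{eq:count2}.

Now let $x\in B(0,5/4)$ with $\rho(x)<t/2$. The ball $B(x,t/2)$ is not regular, so it contains a point $z\in K$, and $g(z)<t$. Thus $x$ belongs to one of the balls $B(x_i,3t)$, whose total area is at most $Ct^{1+\delta}$. This proves \eqref{eq:area} for $t\le1/8$, and larger values of $t$ are trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Let $K^*$ be obtained from $K$ by removing all balls $B\subset\Omega$ such that $K\cap B$ is a $C^{1,\alpha/2}$-graph. This set is relatively closed. Countably many balls $B(x,r)$ with $B(x,2r)\subset\Omega$ and $h(2r)\le c_{\rm por}$ cover $\Omega$. After rescaling, it is therefore enough to estimate $K^*\cap B(0,1)$ under the assumption \eqref{eq:normal}.

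Since $\rho=0$ on $K^*$, for $t\le1/4$ the $t$-neighborhood of $K^*\cap B(0,1)$ lies in the set in \eqref{eq:area}. A maximal $2t$-separated subset of $K^*\cap B(0,1)$ thus has at most $Ct^{\delta-1}$ points, and the balls of radius $2t$ around them form a cover. Letting $t\to0$, we find $\HH^{1-\delta}(K^*\cap B(0,1))<\infty$.
\end{proof}

For part (ii) we use the following lemma. Its constants do not depend on the graph.

\begin{lemma}\label{lem:graph}
There are $q>2$ and $C\ge1$, depending only on $\CC$, with the following property. Let $(u,K)$ be a local minimizer and let $B\subset\Omega$ be a ball such that $K\cap B$ is empty or is a $C^{1,\theta}$-graph for some $\theta>0$. Then
\[
\Big(\fint_{B(x,r)}|e(u)|^q\dd z\Big)^{1/q}\le Cr^{-1/2}\qquad\text{whenever }B(x,2r)\subset B.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
We fix $\alpha=1/2$ and $p:=\min\{q,2+\delta\}$. By \eqref{eq:scale}, it suffices to show that $\int_{B(0,1)}|e(u)|^p\le C$ when $B(0,2)\subset\Omega$. Let $E:=B(0,5/4)\cap\{\rho>0\}$. For $x\in E$, the ball $B(x,\rho(x)/2)$ lies in a regular ball, so Lemma~\ref{lem:graph} and H\"older's inequality give
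\[
\fint_{B(x,\rho(x)/4)}|e(u)|^p\dd z\le C\rho(x)^{-p/2}.
\]
By \eqref{eq:area}, $\rho(z)>0$ for a.e.\ $z\in B(0,1)$. For such $z$, every $x\in B(z,\rho(z)/8)$ satisfies $\frac78\rho(z)\le\rho(x)\le\frac98\rho(z)$, and therefore $x\in E$ and $z\in B(x,\rho(x)/4)$. Fubini's theorem now yields
\[
\int_{B(0,1)}|e(u)|^p\dd z\le C\int_E\fint_{B(x,\rho(x)/4)}|e(u)|^p\dd z\dd x\le C\int_E\rho(x)^{-p/2}\dd x.
\]
As $p/2<1+\delta$, the last integral is bounded by a constant in view of \eqref{eq:area}.
\end{proof}

\subsection{Higher integrability near a graph}\label{sec:airy}

For a scalar function $w$ we write
\[
\cof\nabla^2w=\begin{pmatrix}\partial_{22}w&-\partial_{12}w\\-\partial_{12}w&\partial_{11}w\end{pmatrix}.
\]
This field is symmetric and divergence-free, and it has the same norm as $\nabla^2w$.

\begin{proof}[Proof of Lemma \ref{lem:graph}]
Replacing $\CC$ by its self-adjoint part does not change the energy, so we assume that $\CC$ is self-adjoint. Let $B^\pm$ be as in \eqref{eq:sides}, with $B^+=B$ and $B^-=\emptyset$ if $K\cap B=\emptyset$. Define $\sigma:=\chi_{B^+}\CC e(u)\in L^2(B)$. On $B^+$, both $|e(u)|^2$ and $e(u):\sigma$ are comparable to $|\sigma|^2$. We will prove that
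\begin{equation}\label{eq:RH}
\|\sigma\|_{L^2(B(x,r))}\le Cr^{-1}\|\sigma\|_{L^1(B(x,6r))}\qquad\text{whenever }B(x,6r)\subset B.
\end{equation}
Lemma~\ref{lem:gehring} and \eqref{eq:upper} then give the desired bound for $\chi_{B^+}e(u)$, and the other side is symmetric.

\smallskip
\emph{Step 1: The Airy function.}
For $\phi\in C_c^\infty(B;\R^2)$ and $s\in\R$, the pair $(u+s\chi_{B^+}\phi,K)$ is a competitor. Minimality gives $\operatorname{div}\sigma=0$ in the sense of distributions in all of $B$. Since $\sigma$ is symmetric, two applications of the Poincar\'e lemma provide $w\in W^{2,2}(B)$ with $\sigma=\cof\nabla^2w$. The function $w$ is affine on the connected set $B^-$, so we may assume that $w=0$ there. Moreover,
\begin{equation}\label{eq:compat}
\int_Be(u):\cof\nabla^2\zeta\dd z=0
\end{equation}
for every $\zeta\in W^{2,2}(B)$ that has compact support in $B$ and vanishes on $B^-$. Indeed, for $\zeta\in C_c^\infty(B^+)$ this is an integration by parts. In general, a small upward translate of $\zeta$ has compact support in $B^+$, so $\zeta$ is a $W^{2,2}$-limit of functions in $C_c^\infty(B^+)$.

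\smallskip
\emph{Step 2: A Sobolev--Poincar\'e inequality.}
Let $B(x,6r)\subset B$ and $B':=B(x,2r)$. If $B'\subset B^-$, then \eqref{eq:RH} is trivial. Otherwise, we claim that there is an affine function $\ell$ such that $\tilde w:=w-\ell$ vanishes on $B'\cap B^-$ and
\begin{equation}\label{eq:SP}
\|\nabla\tilde w\|_{L^2(B')}+r^{-1}\|\tilde w\|_{L^2(B')}\le C\|\sigma\|_{L^1(B(x,6r))}.
\end{equation}
If $B'\subset B^+$, we choose $\ell$ so that $\tilde w$ and $\nabla\tilde w$ have mean zero on $B'$, and we use the Sobolev--Poincar\'e inequality.

If $B'$ contains a point $y\in K$, we take $\ell=0$ and work in $B'':=B(y,4r)$, which satisfies $B'\subset B''\subset B(x,6r)$. For $0<s<4r$, the circle $\partial B(y,s)$ contains an open arc of $B^-$, around the point vertically below $y$. Hence any $v\in W^{1,1}(B'')$ that vanishes on $B^-\cap B''$ satisfies
\[
\int_{\partial B(y,s)}|v|\dd\HH^1\le2\pi s\int_{\partial B(y,s)}|\nabla v|\dd\HH^1\qquad\text{for a.e. }s\in(0,4r).
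\]
Integrating in $s$ and using the embedding $W^{1,1}\subset L^2$, we obtain
\[
r^{-1}\|v\|_{L^1(B'')}+\|v\|_{L^2(B'')}\le C\|\nabla v\|_{L^1(B'')}.
\]
Applied to $v=\nabla w$ and to $v=w$, this gives \eqref{eq:SP}.

\smallskip
\emph{Step 3: A Caccioppoli inequality.}
Let $\psi\in C_c^\infty(B';[0,1])$ be equal to $1$ on $B(x,r)$, with $r|\nabla\psi|+r^2|\nabla^2\psi|\le C$. The function $\zeta=\psi^4\tilde w$ is admissible in \eqref{eq:compat}, and
\[
|\cof\nabla^2\zeta-\psi^4\sigma|\le C\psi^2\big(r^{-1}|\nabla\tilde w|+r^{-2}|\tilde w|\big).
\]
The right-hand side vanishes on $B^-$, so \eqref{eq:compat} yields
\[
\int_{B'}\psi^4|\sigma|^2\dd z\le C\int_{B'}\psi^2|\sigma|\big(r^{-1}|\nabla\tilde w|+r^{-2}|\tilde w|\big)\dd z.
\]
The Cauchy--Schwarz inequality and \eqref{eq:SP} now give \eqref{eq:RH}.
\end{proof}

\end{document}
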